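\documentclass{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\P}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\Mbar}{\overline M}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\g}{\mathfrak g}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\dis}{dis}
\DeclareMathOperator{\disc}{disc}
\DeclareMathOperator{\Bun}{Bun}

\title[Sweeping families of covers of curves of positive genus]{Sharp slope bounds for sweeping families of covers of curves of positive genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

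\begin{document}

\begin{abstract}
We find the largest slope of curves in $\Mbar_g$ that sweep the locus of degree $d$ covers of a given curve of genus $h\geq 1$, for $d=3,4,5$. For triple covers it is $7-6(h-1)/(g-h)$ whenever $g>5h-4$. The result holds for every target curve, with no congruence condition on $g$, in the entire range in which a general vector bundle carries a cover. Apart from finitely many pairs $(g,h)$, the answer is unchanged when the target varies in moduli.
\end{abstract}

\maketitle

\section{Introduction}

The log-canonical models of $\Mbar_g$ are defined by the linear systems $|s\lambda-\delta|$, where $\lambda$ is the Hodge class and $\delta$ is the boundary. Their stable base loci can be detected with curves. If a subvariety is swept by curves $B$ of slope $(\delta\cdot B)/(\lambda\cdot B)=s_0$, then it lies in the stable base locus for every $s<s_0$. The supremum of such $s_0$ is called the \emph{sweeping slope} of the subvariety. Loci of branched covers are the basic examples.

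\begin{question}\label{q}
What is the sweeping slope of the locus of degree $d$ covers of a curve of genus $h$?
\end{question}

For $h=0$ and $d=2$ the answer is $8+4/g$, by Cornalba and Harris \cite{CH}. For $d=3$, building on \cite{St,BS}, Deopurkar and Patel \cite{DP} showed that it is $7+6/g$ for even $g$ and $7+20/(3g+1)$ for odd $g$. Patel \cite{Pa} obtained $13/2+15/(2g)$ for $d=4$ and $g\equiv 3\pmod 6$, and $31/5+44/(5g)$ for $d=5$ and $g\equiv16\pmod{20}$.

For $h>0$, Cornalba and Stoppino \cite{CS} found the sharp bound for double covers, and there are bounds for cyclic covers (see \cite{Ak}). For covers without automorphisms, the closest work is that of Bujokas and Patel \cite{BP} on complete families of covers of an elliptic curve. They construct families of low degree covers from fixed polystable bundles, as we do. We claim no priority for the value $5+6/d$ that appears below for a fixed target of genus one.

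We answer Question~\ref{q} for $d=3,4,5$ and all $h\geq 1$, in the following range. Let $b=2g-2-d(2h-2)$ be the number of branch points, and let $n=4,12,40$ for $d=3,4,5$. We assume that
\begin{equation}\label{range}
b>n(h-1),
\end{equation}
that is, $g>5h-4$, $g>10h-9$, or $g>25h-24$, respectively. Set
\[
s=4+\frac{(d+6)\,b}{2d\,(g-h)}=
\begin{cases}
7-\frac{6(h-1)}{g-h}&\text{if } d=3,\\[2pt]
\frac{13}{2}-\frac{15(h-1)}{2(g-h)}&\text{if } d=4,\\[2pt]
\frac{31}{5}-\frac{44(h-1)}{5(g-h)}&\text{if } d=5.
\end{cases}
\]

\begin{theorem}[Theorems~\ref{thm:pencil} and~\ref{thm:fixed} in the main text]\label{main}
Let $d\in\{3,4,5\}$, let $Y$ be any smooth curve of genus $h\geq 1$, and assume \eqref{range}. Let $Z(Y)\subset\Mbar_g$ be the closure of the locus of simply branched primitive covers of $Y$ of degree $d$.
\begin{enumerate}
\item Rational curves of slope $s$ sweep $Z(Y)$.
\item Every irreducible curve in $Z(Y)$ that contains a general point has slope at most $s$.
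\end{enumerate}
In (2), it suffices that the general member of the family has a semistable Tschirnhausen bundle and a semistable bundle of quadrics.
\end{theorem}

\begin{theorem}[Theorem~\ref{thm:moving} in the main text]\label{main2}
With $d,g,h$ as above, let $Z$ be the closure of the union of the $Z(Y)$ over all $Y$ of genus $h$. Suppose that
\begin{equation}\label{moving}
(s-4)(b+4dh)\geq 16d(h+1),
\end{equation}
or that $h\geq 63,\,12,\,6$ for $d=3,4,5$, respectively. Then both assertions of Theorem~\ref{main} hold for $Z$.
\end{theorem}

Condition \eqref{moving} holds as soon as $b\geq 16d^2(h+1)/(d+6)$, so Theorem~\ref{main2} omits only finitely many pairs $(g,h)$ satisfying \eqref{range}. For example, the trielliptic locus has sweeping slope $7$ for all $g\geq 11$. Putting $h=0$ in the formula for $s$ gives back the value $7+6/g$ of \cite{DP} and the values of \cite{Pa}. For $h\geq1$, the dependence on congruence classes disappears.

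Condition \eqref{range} says exactly that a general bundle carries a cover (Remark~\ref{rem:range}). We do not determine the sweeping slope outside this range, although for $d=3$ our upper bound remains valid there (Remark~\ref{rem:triple}). Nor do we determine it for the pairs omitted from Theorem~\ref{main2}.

The sweeping curves are pencils of covers whose vector bundles are constant. For the upper bound, we write $s\lambda-\delta$ as a non-negative combination of Bogomolov discriminants, a Hodge index term, and boundary divisors. Discriminants were used in this way for $h=0$ in \cite{St,BZ,Pa}, and a Hodge index term is standard for double and cyclic covers \cite{CS,Ak}.

The paper is arranged as follows. Section~\ref{sec:comp} describes a compactification and its boundary. Section~\ref{sec:classes} computes $\lambda$ and $\delta$ on a family of covers. Section~\ref{sec:curves} constructs the pencils, and Section~\ref{sec:divisors} proves the upper bounds.

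Two points deserve emphasis. First, for large $b$ it is known that a general bundle carries a cover \cite{Ka,DP2}, and the pencils can be obtained from Bertini's theorem. Near the threshold \eqref{range}, however, we work with a bundle of rank up to $40$ that may have only two sections. We replace Bertini's theorem by a deformation argument, which shows that degenerate sections occur in codimension two. Second, we need no test curves in the boundary. The boundary divisors that are hard to estimate are contracted in $\Mbar_g$, and so they can be discarded.

We work over $\mathbf C$. A \emph{cover} is a representable finite flat morphism. A cover of a smooth curve is \emph{primitive} if it is connected and does not factor through a non-trivial \'etale cover. The simply branched primitive covers of $Y$ with given $d$ and $b>0$ have monodromy $S_d$, and they form an irreducible family by Gabai and Kazez \cite{GK} (see \cite[\S2.2]{CLV}). For a Gorenstein cover $\phi$, the \emph{Tschirnhausen bundle} and the \emph{bundle of quadrics} are
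\[
E=(\phi_*O/O)^\vee,\qquad F=\ker\big(\Sym^2E\to\phi_*\omega_\phi^2\big).
\]
The map defining $F$ is surjective \cite{CE}, so the ranks are $d-1$ and $d(d-3)/2$. We count the zero bundle as semistable. Projectivizations parametrize quotients. We put $u=(h-1)/b$, so that
\begin{equation}\label{su}
(s-4)\big(1+2(d-1)u\big)=\frac{d+6}{d},\qquad 4<s\leq 5+\frac6d\leq 7.
\end{equation}

\section{A compactification and its boundary}\label{sec:comp}

Let $\Hbar$ be the stack of twisted admissible covers \cite{ACV} of degree $d$ of stable $b$-pointed curves of genus $h$, simply branched at the marked points. We keep only the components whose general point is primitive. This stack maps to $\overline{\mathcal M}_h$, or to $\overline{\mathcal M}_{1,1}$ if $h=1$. Let $\Hbar(Y)$ be the fiber over a smooth curve $Y$. Both $\Hbar$ and $\Hbar(Y)$ are smooth proper Deligne--Mumford stacks with projective coarse spaces. Everything in this section applies to both.

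Let $\mathcal U$ be the open substack where the target has at most one node. Its complement has codimension at least two. The node may separate off a rational component, the \emph{tail}, which carries $j\geq 2$ branch points.

When $j=2$, we contract the tail and everything above it. Near the point where the two branch points collide, the resulting cover consists of \'etale sheets together with one of
\[
v^2=z^2-\tau,\qquad v^3+\tau v=z,\qquad \{v^2=z+\tau\}\sqcup\{v^2=z-\tau\},
\]
where $\tau$ is a function on the base. We thus obtain
\[
\mathcal C\xrightarrow{\ \phi\ }\mathcal P\xrightarrow{\ \pi\ }\mathcal U,
\]
where $\mathcal C$ and $\mathcal P$ are families of twisted nodal curves, and $\phi$ is a Gorenstein cover, \'etale over the nodes of $\pi$. The universal $S_d$-cover is a projective family of ordinary nodal curves $\widetilde{\mathcal C}\to\mathcal U$. It maps to $\mathcal P$ with degree $d!$.

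The remaining boundary divisors $\Gamma$ are of two kinds. A \emph{tail divisor} has a tail with $j\geq3$. A \emph{core divisor} has no tail. Let $\delta_\Gamma$ be the positive multiple of $\Gamma$ cut out by the smoothing parameter of the node of the coarse target. Let $m_1,m_2,\dots$ be the ramification indices over this node, and set $\ell_\Gamma=\sum 1/m_i$. The nodes of the coarse source over this node contribute $\ell_\Gamma\delta_\Gamma$ to its class of nodes. Their contribution to $\delta$ is $\nu_\Gamma\delta_\Gamma$, where $\nu_\Gamma\leq\ell_\Gamma$ is the same sum, omitting the nodes at which a rational component is attached by that point alone.

We say that $\Gamma$ is \emph{contracted} if its map to $\Mbar_g$ has positive dimensional fibers.

\begin{lemma}\label{lem:tail}
Let $\Gamma$ be a tail divisor that is not contracted. Then exactly one component over the tail has degree greater than one. If this component has degree $e$ and has $r$ points over the node, then $j\geq 3e-4+r$.
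\end{lemma}

\begin{proof}
Put the node at infinity on the tail. Every component of degree greater than one contains a simple ramification point. If there are several such components, choose one with the fewest, and compose its map to the tail with a translation. The other components account for at least two branch points, so the point of $\Gamma$ moves. The source curve does not change, so $\Gamma$ is contracted.

Suppose now that there is one such component, of genus $q$. Then $j=2q-2+e+r$. Varying the tail gives a family of dimension $j-2>0$. Along this family the stable source depends only on an $r$-pointed curve of genus $q$. Since $\Gamma$ is not contracted, we must have $j-2\leq 3q-3+r$. Thus $q\geq e-1$, and the inequality follows.
\end{proof}

\section{Evaluating the divisor classes on a family of covers}\label{sec:classes}

In this section, $\phi\colon\mathcal C\to\mathcal P$ is either the family over $\mathcal U$, or a Gorenstein cover of $Y\times\P^1$ that is a generically smooth family of stable curves over $\P^1$. In the second case there are no divisors $\Gamma$.

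Let $\omega$ be the relative dualizing class of the target family $\pi$, and let $\lambda_Y$ be its Hodge class. Set
\[
c=c_1(E),\qquad x=\pi_*(c^2),\qquad y=\pi_*(c\,\omega).
\]
For a vector bundle $A$ of rank $r>0$ on $\mathcal P$, set
\[
\dis A=\pi_*\Big(\frac{c_1(A)^2}{2r}-\ch_2A\Big),
\]
and set $\dis 0=0$. This class is unchanged when $A$ is twisted by a line bundle.

\begin{proposition}\label{prop:classes}
We have
\begin{align}
\lambda&=d\lambda_Y+\frac{x}{2(d-1)}+\frac y2-\dis E-\frac1{12}\sum_\Gamma(d-\ell_\Gamma)\delta_\Gamma,\label{lambda}\\
s\lambda-\delta&=(12-s-d)\dis E+\dis F+\frac{s-4}{2}(y-2ux)+ds\lambda_Y
-\sum_\Gamma\Big(\frac{s}{12}(d-\ell_\Gamma)+\nu_\Gamma\Big)\delta_\Gamma.\label{identity}
\end{align}
\end{proposition}

\begin{proof}
Let $R=c_1(\omega_\phi)$. Let $\eta$ be the class of those nodes of the fibers of $\mathcal C$ that lie over smooth points of the fibers of $\pi$. The morphism $\phi$ is a representable local complete intersection, and it is \'etale over the nodes. Its Todd class is therefore
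\[
1-\frac R2+\frac{R^2+\eta-R\,\omega}{12}+\cdots.
\]
Apply Grothendieck--Riemann--Roch to $\phi_*\omega_\phi=O\oplus E$ and to $\phi_*\omega_\phi^2=\Sym^2E/F$. In degree one we get $\phi_*R=2c$ and $c_1(F)=(d-3)c$.

For degree two, write $\epsilon=\pi_*\ch_2E$, $\rho=\pi_*\phi_*R^2$, and $\Delta=\pi_*\phi_*\eta$. Since $\ch_2\Sym^2E=(d+1)\ch_2E+c^2/2$, we get
\[
12\epsilon=\rho+\Delta-2y,\qquad \rho=d\epsilon+\frac x2-\pi_*\ch_2F.
\]
Mumford's formula for the coarse target and the coarse source gives
\[
\pi_*\omega^2=12\lambda_Y-\sum\delta_\Gamma,\qquad
12\lambda=d\,\pi_*\omega^2+4y+\rho+\Delta+\sum\ell_\Gamma\delta_\Gamma.
\]
Hence $\lambda=d\lambda_Y+\epsilon+y/2-\frac1{12}\sum(d-\ell_\Gamma)\delta_\Gamma$. Also $\delta=\Delta+\sum\nu_\Gamma\delta_\Gamma$. Now substitute
\[
\epsilon=\frac{x}{2(d-1)}-\dis E,\qquad \pi_*\ch_2F=\frac{d-3}{d}\,x-\dis F.
\]
This gives \eqref{lambda}. It also gives \eqref{identity}, because the coefficient of $x$ in $s\lambda-\delta$ is
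\[
\frac{s-11}{2(d-1)}+\frac3d,
\]
which equals $-(s-4)u$ by \eqref{su}.
\end{proof}

\section{Sweeping curves}\label{sec:curves}

Throughout this section, $Y$ is fixed and \eqref{range} holds.

\subsection{The linear algebraic description}

Consider data $P$ consisting of a bundle $E$ of rank $d-1$ and, for $d\geq4$, a bundle $F$ of rank $d(d-3)/2$ with an isomorphism $\det F\cong(\det E)^{d-3}$. Set
\[
W=\begin{cases}
\Sym^3E\otimes\det E^\vee&\text{if } d=3,\\
F^\vee\otimes\Sym^2E&\text{if } d=4,\\
\Lambda^2F\otimes E\otimes\det E^\vee&\text{if } d=5.
\end{cases}
\]
The datum $P$ is a torsor under a connected reductive group $G$, and $W$ is associated to an irreducible representation $V$ of $G$. We have $\dim G=\dim V=n$.

A vector $w\in V$ defines a subscheme $X_w\subset\P^{d-2}$. It is the zero locus of a binary cubic, or of two conics, or the locus where a skew $5\times5$ matrix of linear forms has rank at most two. Let $U\subset V$ be the open set where $X_w$ is finite. By the theorems of Miranda, Casnati, and Ekedahl \cite{Mi,CE,Ca}, in the form given in \cite[\S\S3--4]{LVW}, the map $w\mapsto X_w$ identifies $[U/G]$ with the stack of Gorenstein covers of degree $d$. Under this identification, $E$ and $F$ are the Tschirnhausen bundle and the bundle of quadrics.

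The group $G$ has finitely many orbits on $V$ \cite{Vi}, since $V$ is the degree one part of a grading of $G_2$, $F_4$, or $E_8$. The open orbit has stabilizer $S_d$. Its complement is the zero locus of the discriminant $\disc$, which takes values in $(\det E)^2$.

There is a central $\mathbf G_m\subset G$ acting with weight $1$ on $V$. Its weights on $E$ are $1,2,5$ for $d=3,4,5$, and its weights on $F$ are $3,8$ for $d=4,5$. It has weight $n/2$ on $\det E$, so $\disc$ has degree $n$.

Let $V^\circ\subset U$ be the open set where $X_w$ is curvilinear and has at least $d-2$ points.

\begin{lemma}\label{lem:local}
The complement of $V^\circ$ in $V$ has codimension at least three. The only orbit of codimension one consists of those $w$ for which $X_w$ has $d-1$ points.
\end{lemma}

\begin{proof}
The variety $\mathcal X=\{(w,p):p\in X_w\}$ is irreducible of dimension $n$. For $d=5$, we discard the locus $w(p)=0$, which has codimension $7$. At a point $(w,p)$, the derivative of $w$ is a linear map
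\[
dw_p\colon T_p\P^{d-2}\to N_p
\]
between spaces of dimension $d-2$. Here $N_p$ is the space in which $w(p)$ takes its value if $d\leq4$, and it is the normal space to the skew matrices of rank two if $d=5$. The kernel of $dw_p$ is $T_pX_w$.

With $p$ and $w(p)$ fixed, $dw_p$ is a surjective linear function of the remaining coordinates of $w$. Thus the locus in $\mathcal X$ of corank at least one is an irreducible divisor, and the locus of corank at least two has codimension four. The divisor contains the double points of finite schemes $X_w$, so it is not contracted by $\mathcal X\to V$. The positive dimensional components of the fibers therefore fill a subset of codimension at least two in $\mathcal X$. Hence $V\setminus U$ has codimension at least three.

The vectors with non-curvilinear $X_w$ have codimension at least four. Finally, a curvilinear scheme of length $d$ with $d-k$ points has a $k$-dimensional automorphism group, so its orbit has codimension $k$.
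\end{proof}

Let $\Bun$ be the stack of data $P$ on $Y$ with $\deg E=b/2$. It is smooth and irreducible. For a general $P$, each of $E$ and $F$ is a general bundle of its rank and degree, and in particular is semistable. Then $W$ is semistable of degree $b$. As $b$ and $n$ are even, \eqref{range} gives
\[
\chi(W)=b-n(h-1)\geq2.
\]
Write $\g$ for the adjoint bundle of $P$. We call $w\in H^0(W)$ \emph{degenerate} if $\disc(w)$ vanishes identically.

\begin{lemma}\label{lem:nodal}
Let $P$ be general. Among the non-degenerate sections of $W$, those that fail to define a simply branched cover have codimension at least one. Those that fail to define a nodal cover have codimension at least two.
\end{lemma}

\begin{proof}
Let $\mathcal V$ be the stack of pairs $(P,w)$ with $w$ non-degenerate. The deformations of a pair are governed by the complex $\g\to W$, $\xi\mapsto\xi w$. This map is injective with torsion cokernel $N$, so $\mathcal V$ is smooth. For $z\in Y$, we have $H^1(N(-3z))=0$. Hence restriction to the subscheme $3z$ is a smooth morphism from $\mathcal V$ to the stack of $2$-jets of maps to $[V/G]$.

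Call a $2$-jet in $V$ \emph{bad} if it is centered outside $V^\circ$, or if $\disc$ vanishes on it to order three. We claim that bad jets have codimension at least three. For jets centered outside $V^\circ$, this is Lemma~\ref{lem:local}. Where $X_w$ has $d-1$ points, $\disc$ is a local coordinate, which gives three conditions. The locus in $V^\circ$ where $X_w$ has $d-2$ points has codimension two. Along it $\disc$ has multiplicity two, which gives a third condition. Similarly, the jets on which $\disc$ vanishes to order two have codimension at least two.

A section with no bad jet defines a cover that is smooth or nodal over each point. Letting $z$ vary, we obtain the stated codimensions in $\mathcal V$. They then also hold in a general fiber of $\mathcal V\to\Bun$.
\end{proof}

\subsection{Degenerate sections}

The next proof adapts the deformation argument that bounds the degrees of subbundles of a general bundle \cite{La}.

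\begin{proposition}\label{prop:degenerate}
Let $P$ be general. The degenerate sections have codimension at least one in $H^0(W)$, and codimension at least two if $h\geq2$.
\end{proposition}

\begin{proof}
The zero section has codimension at least $\chi(W)\geq 2$. Fix a non-zero orbit $\Omega\subset V$ of codimension $k\geq1$, and a smooth chart $A\to\Bun$. Consider the pairs $(P,w)$ over $A$ such that the generic value of $w$ lies in $\Omega$. Let $\mathcal Z$ be a reduced irreducible component of this locus that dominates $A$, and let $(P,w)$ be a general point of $\mathcal Z$. By generic smoothness, every class in $H^1(\g)$ is induced by a tangent vector to $\mathcal Z$.

Let $T\subset W$ be the saturation of $\g\cdot w$. Set $Q=W/T$, a vector bundle of rank $k$.

\smallskip
\emph{Step 1: the codimension is at least $\chi(Q)$.}
On an affine cover of $Y$, a tangent vector to $\mathcal Z$ is given by a cocycle $\xi_{ij}$ in $\g$ and by local sections $w_i$ of $W$ with $w_i-w_j=\xi_{ij}w$. The deformed section remains in the closure of $\Omega$. So each $w_i$ lies in $T$ at the generic point of $Y$, and hence everywhere.

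It follows that the map $H^1(\g)\to H^1(T)$ is zero. It is also surjective, since $\g\to T$ has torsion cokernel. Therefore $H^1(T)=0$. The tangent space to the fiber of $\mathcal Z\to A$ lies in $H^0(T)$, so this fiber has dimension at most
\[
\chi(T)=\chi(W)-\chi(Q)\leq h^0(W)-\chi(Q).
\]

Since $W$ is semistable and $\chi(W)>0$, every non-zero quotient of $W$ has positive Euler characteristic. Thus $\chi(Q)\geq 1$, which proves the first assertion. It remains to exclude $\chi(Q)=1$ when $h\geq2$.

\smallskip
\emph{Step 2: the case $k\geq2$.}
The action of $\g$ on $W$ gives a map $\theta\colon\g\to\Hom(T,Q)$ of bundles. It is non-zero because $V$ is irreducible. Let $I$ be the saturation of its image.

Near our general point of $\mathcal Z$, the bundles $T$ form a family of subbundles. A tangent vector as in Step 1 therefore gives local sections $\theta_i$ of $\Hom(T,Q)$ with $\theta_i-\theta_j=\theta(\xi_{ij})$. At the generic point of $Y$, we can write $w_i=\eta_iw$ with $\eta_i\in\g$. The deformed section there is $(1+\varepsilon\eta_i)w$, so the deformed subbundle is $(1+\varepsilon\eta_i)T$. Hence $\theta_i=\theta(\eta_i)$, and $\theta_i$ is a section of $I$. As in Step 1, we conclude that $H^1(I)=0$. In particular, the slope $\mu(I)$ is at least $h-1\geq1$.

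Suppose that $\chi(Q)=1$. All non-zero quotients of $Q$ have $\chi\geq1$, so all proper subsheaves have $\chi\leq0$. Thus $Q$ is stable of slope $h-1+1/k$. On the other hand, $H^1(T)=0$ gives $\mu_{\min}(T)\geq h-1$. Therefore
\[
1\leq\mu(I)\leq\mu_{\max}(Q)-\mu_{\min}(T)\leq 1/k,
\]
a contradiction.

\smallskip
\emph{Step 3: the case $k=1$.}
By Lemma~\ref{lem:local}, the generic $X_w$ has a unique double point $p$. The hyperplane $T$ is generically the kernel of the evaluation map from $W$ to the cokernel of $dw_p$. The point $p$ extends to a line bundle quotient $L$ of $E$. From the description of $N_p$, we find that
\[
Q=L^3\otimes\det E^\vee,\qquad Q=M\otimes L^2,\qquad Q=\det F'\otimes L\otimes\det E^\vee
\]
for $d=3,4,5$, respectively. Here $M$ is a line bundle quotient of $F^\vee$, and $F'$ is a rank two quotient of $F$.

If a general bundle has rank $r$ and slope $\mu$, then each quotient of rank $r'$ has degree at least $r'\mu+r'(r-r')(h-1)/r$ \cite{La}. Hence $\deg Q-\mu(W)$ is at least $h-1$ times
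\[
3\cdot\tfrac12,\qquad \tfrac12+2\cdot\tfrac23,\qquad \tfrac65+\tfrac34,
\]
respectively. Each of these numbers exceeds $1$. Since $\mu(W)>h-1$, we get $\chi(Q)>1$.
\end{proof}

\begin{corollary}\label{cor:general}
A general primitive cover of $Y$ is defined by a general section of $W$ for a general $P$. In particular, its bundles $E$ and $F$ are semistable.
\end{corollary}

\begin{proof}
By Proposition~\ref{prop:degenerate} and Lemma~\ref{lem:nodal}, such a section defines a simply branched cover. If the cover were disconnected or imprimitive, then $E^\vee$ would have a non-zero subsheaf of degree $0$. This is impossible, as $E^\vee$ is semistable of negative degree. We have thus found a non-empty open subset of the irreducible space of primitive covers.
\end{proof}

\begin{remark}\label{rem:range}
Without assuming \eqref{range}, suppose that a general $P$ has a non-degenerate section. Step 1, applied to the open orbit, gives $H^1(W)=0$. Hence $\chi(W)>0$, which is \eqref{range}.
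\end{remark}

\subsection{The genus one case}

Here Steps 2 and 3 give no information. We use instead the genus two fibrations of Xiao \cite{Xi}, through a count of covers due to Kani \cite{Kani}, which we recall in the proof.

\begin{proposition}\label{prop:elliptic}
If $h=1$ and $P$ is general, then the degenerate sections have codimension at least two in $H^0(W)$.
\end{proposition}

\begin{proof}
First let $b=2$. Then $E$ has degree $1$ and $F$ has degree $d-3$, and these degrees are prime to the ranks. By Atiyah's classification, there is exactly one $P$ with semistable bundles for each choice of $\det E$. All these $P$ are translates of one another, and $h^0(W)=2$. We must show that no non-zero section is degenerate.

Let $D$ be a general effective divisor of degree two on $Y$. We count the primitive covers simply branched along $D$. By the Frobenius formula, the automorphism-weighted number of possibly disconnected such covers is the sum, over the partitions of $d$, of the square of the sum of the contents. For $d=2,3,4,5$, this gives $2,18,80,258$. Removing the unramified components divides the generating series by $1+q+2q^2+3q^3+\cdots$, and leaves $2,16,60,160$.

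For $d=4$, the imprimitive covers have total weight $3\cdot\frac12\cdot4\cdot2=12$. Indeed, we choose an \'etale double cover, then a lift of $D$, and then a double cover branched along the lift. Primitive covers have no automorphisms for $d\geq3$. So their number is $16,48,160$ for $d=3,4,5$. In each case this equals $4n$.

By Corollary~\ref{cor:general}, all these covers have semistable bundles, and $\det E$ is one of the four square roots of $O(D)$. Each cover therefore comes from a point of one of four lines $\P^1$ of sections. On each line, the discriminant defines a rational map to $|D|=\P^1$ by forms of degree $n$. A non-zero degenerate section would be a base point. By translation, all four maps would then have a base point, and there would be at most $4(n-1)$ covers. This is a contradiction.

For arbitrary $b$, choose an isogeny $Y\to Y_0$ of degree $b/2$, and pull back the pencil just found on $Y_0$. We obtain a datum $P$ on $Y$ with semistable bundles, together with a pencil that has no degenerate member. The spaces $H^0(W)$ form a vector bundle over the semistable locus in $\Bun$, because $H^1(W)=0$ there. Hence a general $P$ also carries such a pencil. Its cone of degenerate sections then contains no hypersurface.
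\end{proof}

\subsection{The pencils}

\begin{theorem}\label{thm:pencil}
A general pencil in $H^0(W)$, for a general $P$, defines a family of stable curves over $\P^1$ with
\[
\lambda=\frac{n(g-h)}{2(d-1)}\qquad\text{and}\qquad\delta=s\lambda.
\]
These families sweep $Z(Y)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:nodal} and Propositions~\ref{prop:degenerate} and~\ref{prop:elliptic}, every member of the pencil is a nodal Gorenstein cover of $Y$. It is connected, since $H^0(E^\vee)=0$. It is stable, since each of its components dominates $Y$.

The pencil is a section of $W\boxtimes O(1)$ on $Y\times\P^1$. This bundle is associated to the twist of $P$ by $O(1)$ through the central $\mathbf G_m$. The two bundles of the resulting cover of $Y\times\P^1$ are thus line bundle twists of pullbacks from $Y$, and their discriminants vanish. The class $c$ has bidegree $(b/2,n/2)$, so
\[
x=bn/2,\qquad y=n(h-1)=2ux.
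\]
Proposition~\ref{prop:classes} now gives the values of $\lambda$ and $\delta$. The families sweep $Z(Y)$ by Corollary~\ref{cor:general}.
\end{proof}

\section{Effective divisors}\label{sec:divisors}

\subsection{The class of $s\lambda-\delta$}

We return to the family over $\mathcal U$. For a tail divisor $\Gamma$, let $\Theta_\Gamma$ be the $\Q$-divisor on $\mathcal P$ formed by the tails, normalized so that $\pi_*\Theta_\Gamma^2=-\delta_\Gamma$. Set
\[
\bar\omega=\omega-\sum\Theta_\Gamma,\qquad \bar c=c+\sum\frac j2\,\Theta_\Gamma.
\]
Both classes have degree zero on the tails, and $\bar\omega$ is the dualizing class of the family with the tails contracted.

Let $\delta_Y$ be the sum of the $\delta_\Gamma$ over the core divisors, and let $\kappa_Y=\pi_*\bar\omega^2=12\lambda_Y-\delta_Y$. These classes are pulled back from the moduli space of targets. For $h\geq2$, define
\[
J=-\pi_*\Big(\bar c-\frac{\bar\omega}{4u}\Big)^2,\qquad
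K=d(s\lambda_Y-\delta_Y)+\frac{s-4}{16u}\,\kappa_Y.
\]
For $h=1$, define $J=0$ and $K=d(s\lambda_Y-\delta_Y)+\frac14(s-4)b\,\lambda_Y$.

\begin{proposition}\label{prop:class}
On $\mathcal U$ we have
\[
s\lambda-\delta=(12-s-d)\dis E+\dis F+(s-4)u\,J+K+\sum_\Gamma a_\Gamma\delta_\Gamma,
\]
where $12-s-d>0$, and $a_\Gamma\geq0$ for every $\Gamma$ that is not contracted.
\end{proposition}

\begin{proof}
We have $12-s-d\geq(d-1)(6-d)/d>0$ by \eqref{su}. Since $\pi_*(c\,\Theta_\Gamma)=\frac j2\delta_\Gamma$, we get
\[
y-2ux=\pi_*(\bar c\,\bar\omega-2u\,\bar c^2)+\sum_{\text{tail}}\frac{j(1+ju)}{2}\,\delta_\Gamma.
\]
For $h\geq2$, the first term on the right is $2uJ+\kappa_Y/(8u)$. For $h=1$ it is $b\lambda_Y/2$, because $\bar\omega=\pi^*\lambda_Y$. Substituting in \eqref{identity} gives the formula, with
\[
a_\Gamma=\begin{cases}
d-\frac{s}{12}(d-\ell_\Gamma)-\nu_\Gamma&\text{for a core divisor},\\[2pt]
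j\,f(j)-\frac{s}{12}(d-\ell_\Gamma)-\nu_\Gamma&\text{for a tail divisor},
\end{cases}
\]
where
\[
f(j)=\frac{s-4}{4}(1+ju)=\frac{d+6}{4d}\cdot\frac{1+ju}{1+2(d-1)u}.
\]
For a core divisor, $a_\Gamma\geq(1-s/12)(d-\ell_\Gamma)\geq0$.

The function $f(j)$ is monotone in $u$, and $0\leq u<1/n$. At $u=0$ it is at least $11/20$. At $u=1/n$ it equals
\[
\frac{3(4+j)}{32},\qquad\frac{5(12+j)}{144},\qquad\frac{11(40+j)}{960}
\]
for $d=3,4,5$. Hence $f(3)\geq 11/24$, and $f(j)\geq1/2$ for $j\geq4$.

Let $\Gamma$ be a tail divisor that is not contracted, with $e$ and $r$ as in Lemma~\ref{lem:tail}. Let $t\leq r$ be the sum of the $1/m_i$ on the component of degree $e$. Then $d-\ell_\Gamma=e-t$ and $\nu_\Gamma\leq t$. As $s\leq7$, we get
\[
a_\Gamma\geq j\,f(j)-\frac{7e+5t}{12}.
\]
If $(e,r)=(2,1)$, then $t=1/2$, and the right side is at least $3\cdot\frac{11}{24}-\frac{11}{8}=0$. In all other cases $j\geq3e-4+r\geq4$, and so
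\[
a_\Gamma\geq\frac{3e-4+r}{2}-\frac{7e+5r}{12}=\frac{11e+r-24}{12}\geq0.\qedhere
\]
\end{proof}

\subsection{The case of a fixed target}

A $\Q$-divisor $D$ is \emph{weakly positive at a point $p$} if, for every ample $\Q$-divisor $A$, the sum $D+A$ is $\Q$-linearly equivalent to an effective divisor that misses $p$. This property is preserved by non-negative linear combinations. It holds for nef divisors, and for effective divisors that miss $p$. We use the following theorem.

\begin{theorem}[Moriwaki \cite{Mo}]\label{thm:moriwaki}
Let $X\to S$ be a surjective projective morphism of smooth quasi-projective varieties, of relative dimension one, and let $A$ be a vector bundle on $X$. Suppose that the fiber over $p\in S$ is smooth and that $A$ is semistable on it. Then $\dis A$ is weakly positive at $p$. Furthermore, for $h\geq2$, the class $(8+4/h)\lambda-\delta$ on $\Mbar_h$ is weakly positive at every point of $M_h$.
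\end{theorem}

\begin{proposition}\label{prop:bound}
Let $B$ be a complete irreducible curve in $\Hbar$ or in $\Hbar(Y)$. Suppose that $B$ contains a simply branched cover of a smooth curve with $E$ and $F$ semistable, and that $K$ is weakly positive at this cover. Then $(s\lambda-\delta)\cdot B\geq0$.
\end{proposition}

\begin{proof}
Our stack admits a finite flat cover by a smooth projective scheme \cite{KV,Kr}. Lift $B$ to a curve in a component $S$ of this scheme, and let $p$ be a point of the lift over the given cover. The preimage $S^\circ$ of $\mathcal U$ has complement of codimension at least two. So divisors and sections extend from $S^\circ$ to $S$.

Pull back $\widetilde{\mathcal C}$ to $S^\circ$ and resolve its singularities. The pullbacks of $E$ and $F$ to this family are semistable on the fiber over $p$, and their discriminants are $d!\dis E$ and $d!\dis F$. By Theorem~\ref{thm:moriwaki}, $\dis E$ and $\dis F$ are weakly positive at $p$.

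The same is true of $J$. Indeed, $\bar c-\bar\omega/(4u)$ has degree zero on smooth fibers. If $L$ is a line bundle representing a positive multiple of this class, then $J$ is a positive multiple of $\dis(O\oplus L)$. By Proposition~\ref{prop:class}, it follows that $s\lambda-\delta+N$ is weakly positive at $p$, for some effective $N$ supported on contracted divisors.

Let $\sigma\colon S\to S'$ be the Stein factorization of $S\to\Mbar_g$. Up to isomorphism of the target, a smooth curve has only finitely many maps of degree $d$ to curves of positive genus. So $\sigma$ is an isomorphism near $p$, and $\sigma_*N=0$. Let $A'$ be an ample divisor on $S'$. Then $\sigma^*A'$ is $\Q$-linearly equivalent to the sum of an ample divisor and an effective divisor missing $p$. Hence, for each rational $\varepsilon>0$, the class
\[
s\lambda-\delta+N+\varepsilon\sigma^*A'
\]
has an effective representative missing $p$.

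Push this representative forward to $S'$. We find that the $\Q$-Cartier class $s\lambda-\delta+\varepsilon A'$ has an effective representative missing $\sigma(p)$. It therefore has non-negative degree on the image of our curve. Let $\varepsilon$ tend to $0$.
\end{proof}

\begin{theorem}\label{thm:fixed}
Assume \eqref{range}. Let $B\subset Z(Y)$ be an irreducible curve whose general point is a simply branched primitive cover of $Y$ with $E$ and $F$ semistable. Then $\delta\cdot B\leq s\,\lambda\cdot B$.
\end{theorem}

\begin{proof}
Lift $B$ to $\Hbar(Y)$, where $K=0$, and apply Proposition~\ref{prop:bound}.
\end{proof}

By Corollary~\ref{cor:general}, the hypothesis holds for every curve that meets a certain dense open subset of $Z(Y)$. Together with Theorem~\ref{thm:pencil}, this proves Theorem~\ref{main}.

\begin{remark}\label{rem:triple}
The proof of Theorem~\ref{thm:fixed} uses \eqref{range} only to estimate $f(j)$. For $d=3$, we have $f(j)\geq9/16$ for all $u\geq0$ and $j\geq3$. So for triple covers, Theorem~\ref{thm:fixed} holds for every $b>0$. Its hypothesis is satisfied by a general triple cover of a general $Y$, by \cite[Theorem~1.4]{CLV}.
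\end{remark}

\subsection{The case of a moving target}

\begin{theorem}\label{thm:moving}
Under the hypotheses of Theorem~\ref{main2}, the pencils of Theorem~\ref{thm:pencil} sweep $Z$, and every irreducible curve in $Z$ that contains a general point has slope at most $s$.
\end{theorem}

\begin{proof}
The first assertion follows by letting $Y$ vary. For the second, by Corollary~\ref{cor:general} and Proposition~\ref{prop:bound}, it suffices to show that $K$ is weakly positive at a general target. Recall that $\lambda_Y$ is nef.

If $h=1$, then $\delta_Y=12\lambda_Y$, and
\[
4K=\big((s-4)(b+4d)-32d\big)\lambda_Y.
\]
The coefficient is non-negative by \eqref{moving}.

If $h\geq2$, then
\[
K=\Big(d+\frac{s-4}{16u}\Big)\kappa_Y-d(12-s)\lambda_Y.
\]
It therefore suffices to find a number $\tau$ such that $\kappa_Y-\tau\lambda_Y$ is weakly positive at a general point of $\Mbar_h$ and
\begin{equation}\label{tau}
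\Big(d+\frac{s-4}{16u}\Big)\tau\geq d(12-s).
\end{equation}
By Theorem~\ref{thm:moriwaki}, we may take $\tau=4-4/h$. For this value, \eqref{tau} is equivalent to \eqref{moving}.

For $h\geq6$, we may also take $\tau=6-14/h$. Indeed, $\Mbar_h$ carries an effective divisor of slope $6+12/(h+1)$ for odd $h$ \cite{HM}, and one of slope $6+(14h+4)/(h^2+2h)$ for even $h$ \cite{EH}. Both slopes are at most $6+14/h$.

Both $s$ and $(s-4)/u$ decrease with $u$, so it is enough to check \eqref{tau} at $u=1/n$. There $s-4=3/2,\ 5/3,\ 11/6$ for $d=3,4,5$, and \eqref{tau} becomes
\[
\tau\geq\frac{52}{9},\qquad\tau\geq\frac{304}{63},\qquad\tau\geq\frac{74}{23}.
\]
The value $\tau=6-14/h$ satisfies these inequalities for $h\geq63$, $h\geq12$, and $h\geq6$, respectively.
\end{proof}

Finally, \eqref{su} gives $(s-4)(b+4dh)\geq(d+6)b/d$. So \eqref{moving} holds whenever $b\geq16d^2(h+1)/(d+6)$, as stated in the introduction.

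\end{document}
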